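# Toeplitz+Hankel Determinants with Arbitrary Offsets: Asymptotics without a Non-Degeneracy Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large $n$ behaviour of the determinants $\det(\phi_{j-k+r}+w_{j+k+s})$ for all offsets $r,s$. The symbols need not be analytic or related to each other, and no non-degeneracy condition is imposed. When $w=d\phi$ and $d(z)d(1/z)=1$, the leading term and its constant are explicit. For $r=s=1$ this strengthens the theorem of Gharakhloo and Its on the norms of the associated orthogonal polynomials: we obtain the determinant itself, and we double the exponent in the error term, which is optimal. The formula for the norms fails for certain rational symbols. We prove that it holds, at every offset, for almost every pair of analytic symbols, and we determine the exponential rate of the determinants for such pairs.

*2020 Mathematics Subject Classification:* 15B05; 47B35; 30E15

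## 1 Introduction and preliminaries

For a function $f$ on the unit circle $\mathbb T$, let $f_k$ be its Fourier coefficients, $\tilde f(z)=f(1/z)$, and $T(f)=(f_{j-k})_{j,k\ge0}$. We study
$$
D_n=D_n(\phi,w;r,s)=\det\big(\phi_{j-k+r}+w_{j+k+s}\big)_{j,k=0}^{n-1},\qquad r,s\in\mathbb Z. \tag{1.1}
$$
The ratios $h_n=D_{n+1}/D_n$ are the norms of a system of orthogonal polynomials [10]. Winding numbers of the symbols can be absorbed into the offsets $r,s$.

For $w=0$ and $r\neq0$ the asymptotics go back to Fisher and Hartwig, and Böttcher and Widom [6] derived an exact formula from Jacobi's identity. For $r=0$, Basor and Ehrhardt treated $w=\pm\phi$ with any $s$ in [2]. In [4] they treated $w=d\phi$, $d\tilde d=1$, in the four cases attached to the classical groups. Kernels and cokernels of the corresponding operators were studied in [3, 8]. Basor and Morrison [5] evaluated $D_n(\phi,\phi;0,1)$ for rational $\phi$. The effect of zero modes on certain block Toeplitz determinants was found in [1].

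The closest result to ours is Theorem 1.1 of Gharakhloo and Its [10]. It concerns $r=s=1$ and $w=d\phi$, where $d\tilde d=1$ and the symbols are analytic in $r_0<|z|<1/r_0$. It assumes that a certain contour integral $\mathcal E(n)$ satisfies $|\mathcal E(n)|\ge ct^n$ with $t\ge r_0$. Its conclusion is that $h_{n-1}$ equals a constant times $\mathcal E(n)/\mathcal E(n-1)$, with relative error $O(\rho^n)$ for each $\rho>t$. Several problems are posed in [10]: to find $D_n$ with its constant, to remove analyticity, to treat other offsets, and to describe the symbols for which the lower bound holds. The sequel [11] gives a Riemann–Hilbert framework for other offsets and the asymptotics of $h_n$ for $(r,s)=(0,1)$. We address all four problems.

Let $\mathcal W$ be the algebra of functions with $\sum(1+|k|)|f_k|<\infty$; it contains $C^2(\mathbb T)$. Call $f\in\mathcal W$ *regular* if it has no zeros and has winding number zero. Throughout, $\phi$ is regular and $\sum_{k\ge1}k|w_k|<\infty$. In particular, the $w_k$ may be the moments of a weight on a compact subinterval of $(0,1)$. Write
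$$
\phi=G\phi_-\phi_+,\qquad G=e^{(\log\phi)_0},\qquad \phi_\pm=\exp\sum_{k\ge1}(\log\phi)_{\pm k}z^{\pm k}. \tag{1.2}
$$

The pair $(\phi,w)$ is *matching* if $w=d\phi$, where $d$ is regular and $d\tilde d=1$. Then $\varepsilon=d(1)=\pm1$, and $\varepsilon d$ has a logarithm which is odd under $z\mapsto1/z$. Hence $d=\varepsilon d_+/\tilde d_+$. For a matching pair put
$$
\chi=\phi_+d_+,\qquad \sigma=\frac1{\chi\tilde\chi},\qquad m=r-s,
$$
$$
E=\omega\exp\Big(\sum_{k\ge1}k(\log\phi)_k(\log\phi)_{-k}-\frac12\sum_{k\ge1}k(\log\chi)_k^2+\varepsilon\sum_{\substack{k\ge1\\ k\equiv m\ (2)}}(\log\chi)_k\Big), \tag{1.3}
$$
where $\omega=2$ if $\varepsilon=1$ and $m$ is even, and $\omega=1$ otherwise.

A pair is *$r_0$-analytic* if $\phi$ is analytic and zero-free in $r_0<|z|<1/r_0$ and $w_k=O(\rho^k)$ as $k\to+\infty$ for all $\rho>r_0$. For matching pairs we also require $d$ to be analytic in this annulus. The symbol $\delta_n$ denotes a sequence, depending on the symbols and offsets, such that

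- $\delta_n\to0$ always;
- $\delta_n=O(\rho^{2n})$ for every $\rho>r_0$ if the pair is $r_0$-analytic.

We begin with the offsets of [10]. Define
$$
g=\begin{cases}\frac12\sigma_0+\sum_{j\ge1}\sigma_jz^j,&\varepsilon=1,\\ 1,&\varepsilon=-1,\end{cases}
\qquad u_n=(\phi_-d_+g)_n,\qquad u_n^*=\sup_{k\ge n}|u_k|.
$$

**Theorem 1.1.** *For every matching pair,*
$$
D_n(\phi,d\phi;1,1)=(-G)^nE\,\big(u_n+O(\delta_nu_n^*)\big). \tag{1.4}
$$
*Moreover:*

1. *$D_n=0$ for all large $n$ if and only if $d_+g$ is a polynomial. Otherwise $D_n\sim(-G)^nEu_n$ along a subsequence, and $\limsup|D_n|^{1/n}=|G|/R$, where $R$ is the radius of convergence of the Taylor series of $d_+g$.*
2. *If $u_n\ne0$ for large $n$ and $\delta_nu_n^*=o(|u_n|)$, then $D_n\ne0$ for large $n$ and $h_{n-1}\sim-Gu_n/u_{n-1}$.*
3. *If the pair is $r_0$-analytic and $|u_n|\ge ct^n$ for large $n$, with $c>0$ and $t>r_0^3$, then for every $\rho>r_0$*
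$$
h_{n-1}=-G\frac{u_n}{u_{n-1}}\Big(1+O\big((\rho^3/t)^n\big)\Big). \tag{1.5}
$$

For $\varepsilon=1$ one has $\mathcal E(n)=-2u_n/G$, after one term in the definition of $\mathcal E(n)$ is corrected (Section 4.1). Under the hypothesis $t\ge r_0$ of [10], the error in (1.5) is $O(\rho^{2n})$ for every $\rho>r_0$. Proposition 4.1 shows that this exponent is optimal, and that $h_{n-1}\sim-Gu_n/u_{n-1}$ does not hold for all pairs.

Now let the offsets and the symbols be arbitrary. Transposition gives $D_n(\phi,w;r,s)=D_n(\tilde\phi,w;-r,s)$. It preserves the matching property and $\varepsilon$, with $d$ replaced by $d\phi/\tilde\phi$. We therefore write all formulas for $r\ge0$.

The operator
$$
A=G^{-1}(\phi_{j-k+r}+w_{j+k+s})_{j,k\ge0}
$$
on $\ell^2$ is a compact perturbation of $T(z^{-r}\phi/G)$, so it is Fredholm of index $r$. Let the $p$ columns of $F$ be a basis of $\ker A$, and let the $q=p-r$ columns of $H$ be a basis of $\ker A^{\mathsf T}$. Put
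$$
U=T(\phi_-)F,\qquad V=T(\tilde\phi_+)H.
$$
We write $U(k)$ for row $k$ of $U$, and $U_n$ for the matrix with rows $U(n),U(n+1),\dots$. The size of the tails is measured by
$$
\tau_n=\big(\det(U_n^*U_n)\,\det(V_n^*V_n)\big)^{1/2}.
$$
Empty determinants equal $1$.

**Theorem 1.2.** *Let $\Delta_n$ be the determinant of the $p\times p$ matrix whose first $q$ rows form $-\sum_{k\ge n}V(k)^{\mathsf T}U(k+r)$ and whose last $r$ rows are $U(n),\dots,U(n+r-1)$. Then*
$$
D_n(\phi,w;r,s)=(-1)^{rn}G^nE\,\big(\Delta_n+O(\delta_n\tau_n)\big), \tag{1.6}
$$
*where now $E\neq0$ is the Fredholm determinant $E(\mathcal A)$ constructed in Section 2.*

For matching pairs the leading term can be computed. Let $\kappa=\lceil m/2\rceil$ if $\varepsilon=1$, and $\kappa=\lfloor m/2\rfloor+1$ if $\varepsilon=-1$. Let $\omega_k=2$ if $2k=m$ and $\omega_k=1$ otherwise, so that $\omega=\omega_\kappa$. Define
$$
B_{jk}=\frac{\sigma_{j-k}+\varepsilon\sigma_{j+k-m}}{\omega_j\omega_k}\quad(j,k\ge\kappa),\qquad
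g^{(k)}=\begin{cases}(z^k-\varepsilon z^{m-k})/\omega_k,&k<\kappa,\\ \sum_{j\ge\kappa}B_{jk}z^j,&k\ge\kappa,\end{cases}
$$
$$
u^{(k)}=\phi_-d_+g^{(k)},\qquad v^{(k)}=\frac{\chi\tilde\phi_+}{\tilde\phi_-}\,g^{(k)},\qquad
\langle j,k\rangle_n=\sum_{l\ge n+r}v^{(j)}_lu^{(k)}_l.
$$

**Theorem 1.3.** *For a matching pair, (1.6) holds with the constant (1.3) and with*
$$
\Delta_n=\det(a_{jk})_{\min(\kappa,0)\le j,k<\max(\kappa,r)},\qquad
a_{jk}=\begin{cases}B_{jk}-\langle j,k\rangle_n,&j<0,\\ u^{(k)}_{n+j},&0\le j<r,\\ \langle j,k\rangle_n,&j\ge r.\end{cases} \tag{1.7}
$$

Our last theorem says that $\Delta_n$ dominates the error in (1.6) for almost every analytic pair. Fix $0<r_0<1$. Let $\mathcal X$ be one of the following two Banach spaces of pairs of bounded analytic functions in $r_0<|z|<1/r_0$.

- *Unrelated symbols:* pairs $(\ell,w)$, with $\phi=e^\ell$. Put $N=|r|$.
- *Matching symbols with a given $\varepsilon$:* pairs $(\ell,\lambda)$ such that $\tilde\lambda=-\lambda$, with $\phi=e^\ell$ and $d=\varepsilon e^\lambda$. Put $N=\max(|r|,2\kappa-r)$.

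For $\mu>0$, let $y$ be the random element of $\mathcal X$ whose two components have the form
$$
\mu\sum_{k\in\mathbb Z}\xi_k\,r_0^{|k|}(1+|k|)^{-2}z^k.
$$
The coefficients $\xi_k$ are independent and uniform in the unit disc, except that $\xi_{-k}=-\xi_k$ in an odd component.

**Theorem 1.4.** *Let $x\in\mathcal X$ and $\mu>0$ be arbitrary. With probability one, the pair given by $x+y$ has the following properties for all $(r,s)\in\mathbb Z^2$. For some $C$ and all large $n$,*
$$
e^{-C\log^3n}\le\frac{|D_n|}{|G|^nr_0^{Nn}}\le Cn^{|r|}, \tag{1.8}
$$
*and for every $\rho>r_0$,*
$$
D_n=(-1)^{rn}G^nE\Delta_n\big(1+O(\rho^{2n})\big),\qquad
h_{n-1}=(-1)^rG\frac{\Delta_n}{\Delta_{n-1}}\big(1+O(\rho^{2n})\big). \tag{1.9}
$$
*Here $E$ and $\Delta_n$ are those of Theorem 1.2 for unrelated symbols and those of Theorem 1.3 for matching symbols.*

**Remark 1.5.** These properties are therefore *prevalent* in the sense of [12]. In particular, the weakened lower bound of [10, Remark 1.2] holds for $u_n$ for almost every matching pair. This gives a measure-theoretic answer to the question about that bound in [10, Section 5.5].

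### 1.1 Outline

Section 2 proves an exact identity for (1.1) and deduces Theorem 1.2. Section 3 evaluates its ingredients for matching pairs and proves Theorem 1.3. Section 4 contains the proof of Theorem 1.1, the comparison with [10], and examples. Theorem 1.4 is proved in Section 5, and Section 6 lists what remains open.

## 2 Toeplitz+Hankel determinants: unrelated symbols

We enlarge $A$ to an invertible operator by adding finitely many rows and columns, as in a Grushin problem [14]. We then apply Jacobi's identity, as in [2, 6]. In Sections 2 and 3 we divide both symbols by $G$, so that $G=1$.

### 2.1 An algebra of matrices

Take $\rho=1$ in general, and any $\rho\in(r_0,1]$ for an $r_0$-analytic pair. Let $\mathcal J$ be the Banach algebra of matrices with $\sum_{j,k\ge0}|K_{jk}|\rho^{-j-k}<\infty$. The unweighted sum $\|K\|=\sum|K_{jk}|$ dominates both the trace norm and the operator norm on $\ell^\infty$.

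All Toeplitz symbols $f$ used below satisfy $\sum(1+|k|)|f_k|\rho^{-|k|}<\infty$. Multiplication by $T(f)$ on either side preserves $\mathcal J$. The algebra $\mathcal J$ contains the Hankel matrices of $f$ and $w$, and the differences $(I_l\oplus T(f))-T(f)$. It also contains $T(f_1f_2)-T(f_1)T(f_2)$, which is a product of two Hankel matrices.

If $K\in\mathcal J$ and $I+K$ is invertible on $\ell^2$, then $(I+K)^{-1}\in I+\mathcal J$. Indeed, $K$ is a limit of finite matrices, so it is compact on the weighted space $\ell^1(\rho^{-j})\subset\ell^2$. On that space $I+K$ is injective, hence invertible. Applying its inverse to the columns of $K$ gives $(I+K)^{-1}K\in\mathcal J$.

### 2.2 The exact identity

A *bordering* of $A$ is an invertible operator $\mathcal A\in T(\phi)+\mathcal J$ obtained by placing $p'$ rows above $A$ and $q'=p'-r$ columns to its left. Write
$$
\mathcal A=\begin{pmatrix}*&X\\ Y&A\end{pmatrix},\qquad
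\mathcal A^{-1}=\begin{pmatrix}Z&\mathcal H^{\mathsf T}\\ \mathcal F&\mathcal R\end{pmatrix},
$$
where $Z$ has size $q'\times p'$. By Section 2.1, the operator
$$
\mathcal C=\big(I_{p'}\oplus T(\phi_+^{-1})\big)\,\mathcal A\,\big(I_{q'}\oplus T(\phi_-^{-1})\big)
$$
and its inverse belong to $I+\mathcal J$. With $S=T(z^r)$ we have
$$
\mathcal C^{-1}=\begin{pmatrix}Z&\mathcal V^{\mathsf T}\\ \mathcal U&S+K\end{pmatrix},
$$
where
$$
\mathcal U=T(\phi_-)\mathcal F,\qquad \mathcal V=T(\tilde\phi_+)\mathcal H,\qquad K=T(\phi_-)\mathcal RT(\phi_+)-S\in\mathcal J.
$$

Put $E(\mathcal A)=\det\mathcal C\ne0$. The left factor in $\mathcal C$ is lower unitriangular and the right factor is upper unitriangular. Hence $E(\mathcal A)$ is the limit of the leading principal minors of $\mathcal A$.

Let $K_n=(K_{n+j,n+k})_{j,k\ge0}$. The sequence
$$
\delta_n=\|K_n\|+\|\mathcal U_n\|\,\|\mathcal V_n\|
$$
has the two properties stated in Section 1.

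**Proposition 2.1.** *For every bordering and every $n\ge1$,*
$$
D_n=(-1)^{rn}E(\mathcal A)\det\begin{pmatrix}Z&\mathcal V_n^{\mathsf T}\\ \mathcal U_n&S+K_n\end{pmatrix}. \tag{2.1}
$$

*Proof.* By triangularity, $D_n$ is the minor of $\mathcal C$ in the rows $P=\{p',\dots,p'+n-1\}$ and the columns $Q=\{q',\dots,q'+n-1\}$. Jacobi's identity states that
$$
\det\mathcal C[P,Q]=(-1)^{\sum P+\sum Q}\det\mathcal C\cdot\det\mathcal C^{-1}[Q^c,P^c].
$$
It extends from finite matrices to $\mathcal C$ by truncating $\mathcal C-I$ and passing to the limit in trace norm. Since $\sum P-\sum Q=rn$, this is (2.1). ∎

### 2.3 The leading term

Let $K'$ consist of the first $r$ rows of $K_n$, and $K''$ of the remaining rows. Let $\mathcal U'$ consist of the rows $\mathcal U(n),\dots,\mathcal U(n+r-1)$. For large $n$, taking a Schur complement shows that the determinant on the right of (2.1) equals
$$
\det(I+K'')\,\det\left[\begin{pmatrix}Z\\ \mathcal U'\end{pmatrix}-\begin{pmatrix}\mathcal V_n^{\mathsf T}\\ K'\end{pmatrix}(I+K'')^{-1}\mathcal U_{n+r}\right]. \tag{2.2}
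$$
When $K_n$ is replaced by $0$, it becomes
$$
\Delta_n(\mathcal A)=\det\begin{pmatrix}Z-\mathcal V_n^{\mathsf T}\mathcal U_{n+r}\\ \mathcal U'\end{pmatrix}. \tag{2.3}
$$

**Proposition 2.2.** *For every bordering, $D_n=(-1)^{rn}E(\mathcal A)\big(\Delta_n(\mathcal A)+O(\delta_n\tau_n)\big)$.*

*Proof.* If $Zc=0$, then $A\mathcal Fc=0$ and $X\mathcal Fc=c$. Conversely, if $Af=0$, then $ZXf=0$ and $f=\mathcal FXf$. So $\mathcal F$ maps $\ker Z$ isomorphically onto $\ker A$. Likewise $\mathcal H$ maps $\ker Z^{\mathsf T}$ isomorphically onto $\ker A^{\mathsf T}$.

We compare the determinant in (2.1) with the same determinant for $K_n=0$. Fixed invertible operations on the first $q'$ rows and the first $p'$ columns bring $Z$ to the form $I\oplus0$. They multiply both determinants by the same constant. We can choose them so that $\mathcal U$ and $\mathcal V$ become $(U^\circ,U)$ and $(V^\circ,V)$, with $U,V$ as in Section 1. After the identity block of $Z$ is eliminated, both determinants have the form
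$$
\det\begin{pmatrix}0&V_n^{\mathsf T}\\ U_n&S+L_n\end{pmatrix},
$$
with $L_n=K_n-U_n^\circ V_n^{\circ\mathsf T}$ and $L_n=-U_n^\circ V_n^{\circ\mathsf T}$ respectively. In both cases $\|L_n\|=O(\delta_n)$.

If $\tau_n=0$, both determinants vanish. Otherwise write $U_n=\hat U(U_n^*U_n)^{1/2}$ and $V_n=\hat V(V_n^*V_n)^{1/2}$, where $\hat U$ and $\hat V$ have orthonormal columns. Because the corner block is zero, replacing $U_n,V_n$ by $\hat U,\hat V$ divides each determinant by $\tau_n$.

Apart from $L_n$, the resulting operators differ from $I$ by an operator of rank at most $p+q$ and bounded norm. The claim now follows from the trace norm inequality
$$
|\det(I+X_1)-\det(I+X_2)|\le\|X_1-X_2\|_1\,e^{1+\|X_1\|_1+\|X_2\|_1}.\qquad∎
$$

*Proof of Theorem 1.2.* Choose finitely supported $X,Y$ with $XF=I_p$ and $H^{\mathsf T}Y=I_q$, and put
$$
\mathcal A=\begin{pmatrix}0&X\\ Y&A\end{pmatrix}\in T(\phi)+\mathcal J.
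$$
This operator is Fredholm of index zero. Suppose $Xf=0$ and $Yc+Af=0$. Applying $H^{\mathsf T}$ gives $c=0$. Then $f\in\ker A$, and $Xf=0$ forces $f=0$. So $\mathcal A$ is a bordering. Direct multiplication gives $Z=0$, $\mathcal F=F$ and $\mathcal H=H$, and Proposition 2.2 gives (1.6). ∎

For an $r_0$-analytic pair, the inclusion $\mathcal C^{-1}\in I+\mathcal J$ for this bordering also gives
$$
\tau_n=O(\rho^{(p+q)n})\qquad\text{for every }\rho>r_0. \tag{2.4}
$$

## 3 Toeplitz+Hankel determinants: matching symbols

Consider the operator $\mathcal Mf=\phi f+z^mw\tilde f$ on $L^2(\mathbb T)$. Its matrix is $(\phi_{j-k}+w_{j+k-m})_{j,k\in\mathbb Z}$, and $A$ is the block with rows $j\ge r$ and columns $k\ge0$. Its transpose is $\mathcal M^{\mathsf T}f=\tilde\phi f+z^mw\tilde f$. From $w=\varepsilon\phi d_+/\tilde d_+$ we get
$$
\mathcal M(d_+f)=\phi_-\chi\,(f+\varepsilon z^m\tilde f),\qquad
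\mathcal M^{\mathsf T}(\chi f/\tilde\phi_-)=\tilde\phi_+\chi\,(f+\varepsilon z^m\tilde f). \tag{3.1}
$$

### 3.1 An invertible block and its constant

Let $M$ be the block of $\mathcal M$ with $j,k\ge\kappa$. In this subsection all matrices are indexed by $j,k\ge\kappa$. The operator $M$ is of one of the four types treated in [2, 4]. The next lemma is essentially due to Basor and Ehrhardt, and we include a proof in our notation.

**Lemma 3.1.** *The operator $M$ is invertible, and*
$$
M^{-1}=T(d_+)\,B\,T(\tilde\chi/\phi_-). \tag{3.2}
$$
*Its leading principal minors converge to the constant (1.3).*

*Proof.* A function $e\in L^2$ with $e=\varepsilon z^m\tilde e$ is determined by its coefficients $e_j$, $j\ge\kappa$, and these form an arbitrary $\ell^2$ sequence. If $f=\tilde f\in\mathcal W$, multiplication by $f$ preserves this space. In these coordinates it has the matrix
$$
L(f)=\big((f_{j-k}+\varepsilon f_{j+k-m})/\omega_k\big)_{j,k\ge\kappa}.
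$$
Thus $L$ is a continuous unital homomorphism, and $L(f)-T(f)$ is of trace class.

Let $\Omega=\operatorname{diag}(\omega_k)$. If $f_k=0$ for $k<\kappa$, then $f+\varepsilon z^m\tilde f$ has coordinates $\Omega f$. Write $\phi_-\chi=(\phi_-/\tilde\chi)\,\chi\tilde\chi$. The first factor has no positive Fourier modes, so (3.1) gives
$$
M=T(\phi_-/\tilde\chi)\,L(\chi\tilde\chi)\,\Omega\,T(d_+^{-1}).
$$
Since $\Omega^{-1}L(\sigma)=B$, this proves (3.2).

Put $a=\log\phi_+$, $b=\log\tilde\phi_-$, $c=\log d_+$ and $x=a+c=\log\chi$. The limit of the minors is
$$
\det\big(T(\phi_+^{-1})MT(\phi_-^{-1})\big)=\omega\det\big(e^{X_1}\cdots e^{X_5}\big),
$$
where
$$
X_1=-T(a),\quad X_2=T(\tilde b-\tilde x),\quad X_3=L(x+\tilde x),\quad X_4=-T(c),\quad X_5=-T(\tilde b).
$$
The sum of the $X_i$ and all their commutators are of trace class. A Pincus-type formula (compare [9]) gives
$$
\det\big(e^{X_1}\cdots e^{X_5}\big)=\exp\Big(\operatorname{tr}\sum_iX_i+\frac12\sum_{i<j}\operatorname{tr}[X_i,X_j]\Big).
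$$
To verify it, let $W(t)=e^{tX_1}\cdots e^{tX_5}$ and use $\operatorname{tr}(e^{tX}Ye^{-tX}-Y)=t\operatorname{tr}[X,Y]$. This yields $\operatorname{tr}W'W^{-1}=\operatorname{tr}\sum X_i+t\sum_{i<j}\operatorname{tr}[X_i,X_j]$, which we integrate over $[0,1]$.

Here $\sum X_i=L(x+\tilde x)-T(x+\tilde x)$. Its trace is $\varepsilon\sum x_k$, the sum being over $k\ge1$ with $k\equiv m\pmod 2$. For the commutators use $\operatorname{tr}[T(f),T(h)]=\sum_{k\in\mathbb Z}kf_{-k}h_k$, and write $(f,h)=\sum_{k\ge1}kf_kh_k$. For $i=1,2,3,4$, the sums $\sum_{j>i}\operatorname{tr}[X_i,X_j]$ equal
$$
0,\qquad(b-x,a),\qquad(x,b-c),\qquad-(c,b).
$$
Their total is $2(a,b)-(x,x)$, which gives (1.3). ∎

### 3.2 Explicit borderings for all offsets

*Proof of Theorem 1.3.* Put $f^{(k)}=d_+g^{(k)}$ and $h^{(k)}=\chi g^{(k)}/\tilde\phi_-$, so that $u^{(k)}=\phi_-f^{(k)}$ and $v^{(k)}=\tilde\phi_+h^{(k)}$. We use two facts.

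(a) For $k<\kappa$, both $f^{(k)}$ and $h^{(k)}$ equal $z^k$ plus higher powers. By (3.1), $\mathcal Mf^{(k)}=0$ and $\mathcal M^{\mathsf T}h^{(k)}=0$.

(b) For $k\ge\kappa$, the $f^{(k)}$ are the columns of $T(d_+)B$. Since $B$ is symmetric, the $h^{(k)}$ are the rows of $BT(\tilde\chi/\phi_-)$. By (3.2), the vectors $Mf^{(k)}$ are the columns of the upper unitriangular matrix $T(\phi_-/\tilde\chi)$.

Operations of determinant one on the first $p'$ columns or the first $q'$ rows of $\mathcal A^{-1}$ change neither the determinant in (2.1) nor (2.3). In each case below we construct a bordering for which, after such operations, the columns of $\mathcal F$ are $(f^{(k)}_l)_{l\ge0}$ and those of $\mathcal H$ are $(h^{(j)}_{l+r})_{l\ge0}$. Then
$$
\mathcal U(l)=(u^{(k)}_l)_k,\qquad \mathcal V(l)=(v^{(j)}_{l+r})_j,\qquad \mathcal V_n^{\mathsf T}\mathcal U_{n+r}=(\langle j,k\rangle_n)_{j,k}. \tag{3.3}
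$$

*Case $\kappa<0$.* Take $\mathcal A=M$, with $p'=r-\kappa$ and $q'=-\kappa$. The outer factors in (3.2) are unitriangular. Removing their leading blocks from the first $q'$ rows and the first $p'$ columns gives (3.3) and $Z=(B_{jk})$, where $\kappa\le j<0$ and $\kappa\le k<r$. Thus $E(\mathcal A)=E$, and (2.3) is (1.7).

*Case $0\le\kappa\le r$.* Above $A$ place the $\kappa$ rows $(I_\kappa,0)$, followed by the rows $\kappa,\dots,r-1$ of $\mathcal M$ restricted to columns $k\ge0$. This gives
$$
\mathcal A=\begin{pmatrix}I_\kappa&0\\ *&M\end{pmatrix},\qquad p'=r,\quad q'=0,\quad E(\mathcal A)=E.
$$
By (a) and (b), the vectors $\mathcal Af^{(k)}$, $0\le k<r$, vanish beyond their first $r$ coordinates. Those coordinates form a block diagonal matrix with two unitriangular blocks. So (3.3) holds with $0\le k<r$, and (2.3) is again (1.7).

*Case $\kappa>r$.* Let $p'=\kappa$ and $q'=\kappa-r$. Take $X=(I_\kappa,0)$, $Y=(I_{q'},0)^{\mathsf T}$ and a zero corner:
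$$
\mathcal A=\begin{pmatrix}0&I_\kappa&0\\ I_{q'}&*&*\\ 0&*&M\end{pmatrix},\qquad E(\mathcal A)=(-1)^{\kappa q'}E.
$$
By (a), the vectors $f^{(k)}$, $0\le k<\kappa$, lie in $\ker A$, and their images under $X$ form a unitriangular matrix. The same holds for $(h^{(j)}_{l+r})_{l\ge0}$, $r\le j<\kappa$, with $A^{\mathsf T}$ and $Y^{\mathsf T}$ in place of $A$ and $X$. Hence $Z=0$ and (3.3) holds.

To pass from (2.3) to (1.7), we change the signs of $q'$ rows and move them below the other $r$ rows. This contributes $(-1)^{q'+rq'}=(-1)^{\kappa q'}$, which cancels the sign in $E(\mathcal A)$.

In all three cases Proposition 2.2 completes the proof. ∎

In the last case $p=\kappa$ and $q=\kappa-r$, because $Z=0$. Since $p+q\ge r$ in every case, each matching pair satisfies
$$
p+q\ge\max(r,2\kappa-r). \tag{3.4}
$$

**Remark 3.2.** In all three cases $\mathcal R_{jk}=(M^{-1})_{j,k+r}$ for $j,k\ge\max(\kappa,0)$. So for $n\ge\kappa$, every entry in the exact identity (2.1) is explicit.

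## 4 Asymptotics of $h_n$ for $r=s=1$

*Proof of Theorem 1.1.* Here $m=0$, $\kappa\in\{0,1\}$ and $g^{(0)}=g$. We are in the second case of Section 3.2, with $p'=1$ and $q'=0$. By (2.1) and (2.2),
$$
D_n=(-G)^nE\det(I+K'')\Big(u_n-K'(I+K'')^{-1}(u_{n+1},u_{n+2},\dots)^{\mathsf T}\Big).
$$
We have $\|K'\|,\|K''\|\le\delta_n$. Estimating the operators on $\ell^\infty$ gives (1.4).

Put $y_n=D_n/((-G)^nE)$. Formula (1.4) implies
$$
\sup_{k\ge n}|y_k|=(1+o(1))\,u_n^*.
$$
The matrices $T(\phi_-^{\pm1})$ are upper triangular and have absolutely summable symbols. Hence $u_n^*$ lies between two positive constant multiples of $\sup_{k\ge n}|(d_+g)_k|$. This proves the vanishing criterion and the formula for the upper limit.

If $u_n$ is not eventually zero, then $|u_n|=u_n^*>0$ for infinitely many $n$, because $u_n\to0$. This gives the subsequence in statement 1. Statement 2 follows directly from (1.4). So does statement 3, since $\delta_nu_n^*=O(\rho^{3n})$ in the analytic case. ∎

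### 4.1 Comparison with the Riemann–Hilbert formula

In this subsection $\alpha,\beta,C_\rho,g_{23},g_{43}$ have their meaning from [10, Section 1]. There $\mathcal E(n)$ is the coefficient of $z^{-n}$ in $2g_{43}/\alpha(0)-C_\rho(0)g_{23}$, where
$$
g_{23}=-\alpha(0)\frac{\tilde d\beta}{\tilde\alpha},\qquad
g_{43}=-\alpha(0)^2\Big(\frac{\alpha\beta}{\tilde\phi}+\frac{\tilde d\beta C_\rho}{\tilde\alpha}\Big).
$$
For $\varepsilon=1$, inside the unit disc,
$$
\alpha=G\phi_+,\qquad\tilde\alpha=1/\tilde\phi_-,\qquad\beta=d_+,\qquad 2C_\rho-C_\rho(0)=-2g/G^2.
$$

The term $\alpha\beta/\tilde\phi$ should read $1/(\tilde\alpha^2\alpha\beta\tilde\phi)$. This is the value produced by the conjugation that defines $J_R$ in [10, Section 4.1]. With this correction,
$$
\frac{2g_{43}}{\alpha(0)}-C_\rho(0)g_{23}=-\frac2G\,\tilde\phi_-\tilde d_+(\sigma-g)=-\frac2G\,\tilde\phi_-\tilde d_+\tilde g,
$$
so $\mathcal E(n)=-2u_n/G$.

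The following example shows that a correction is needed. Take $d=1$ and $\phi=(1-az)(1-bz)$, with $a=\frac12$ and $b=\frac13$. The matrix in (1.1) is tridiagonal, and
$$
D_n=2(-1)^n\,\frac{a^{n+1}(1-b^2)-b^{n+1}(1-a^2)}{a-b}.
$$
The uncorrected $\mathcal E(n)$ is proportional to $a^{n+1}(1-a^2)-b^{n+1}(1-b^2)$. The successive ratios of these two sequences differ at relative order $(2/3)^n$, although $r_0=\frac12$.

The proof in [10] also uses $\beta(0)=1$, which holds only for $\varepsilon=1$. The two signs do require different formulas: for $d\equiv-1$ the first column in (1.1) vanishes, so $D_n=0$ for every $\phi$.

### 4.2 Sharpness

**Proposition 4.1.** *Let $\phi=1$ and $d=\varepsilon d_+/\tilde d_+$, where*
$$
d_+=\frac1{(1-az)(1-bz)},\qquad a=\bar b=\tfrac12e^{i\theta},\qquad 0<\theta<\tfrac\pi2.
$$
*This pair is $r_0$-analytic with $r_0=\frac12$.*

1. *For either $\varepsilon$ there is a residual set of $\theta$ for which $u_nD_n\ne0$ for all large $n$, but $h_{n-1}u_{n-1}/u_n$ is unbounded.*
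2. *For $\varepsilon=1$ and $\theta=\pi/4$ one has $|u_n|\ge cr_0^n$ for large $n$, and the relative error in (1.5) is not $o(r_0^{2n})$.*

*Proof.* The matrix in (1.1) has entries
$$
\delta_{k,j+1}+\lambda_aa^{j+k}+\lambda_bb^{j+k},\qquad \lambda_a=\frac{\varepsilon a^2(1-a^2)(1-ab)}{a-b},
$$
and $\lambda_b$ is obtained by exchanging $a$ and $b$. Write the determinant of this rank two perturbation as a bordered determinant of size $n+2$. Eliminating the identity block of size $n-1$ leaves a $3\times3$ determinant. With $\gamma(a,b)=\sum_{j=0}^{n-2}a^{j+1}b^j$, the result is
$$
(-1)^{n-1}D_n=\lambda_aa^{n-1}\big(1+\lambda_b(\gamma(b,b)-\gamma(a,b))\big)+(a\leftrightarrow b).
$$
Summing the geometric series, we obtain
$$
(-1)^nD_n=-\frac{1-ab}{a-b}\Big\{\varepsilon\big[a^{n+1}(1-a^2)(1+\varepsilon b^2)-(a\leftrightarrow b)\big]
+(ab)^{n+1}\big[a^{n+1}(1-b^2)-(a\leftrightarrow b)\big]\Big\}.
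$$

Since $g$ is a polynomial, $u_n$ is a linear combination of $a^n$ and $b^n$ for large $n$. By (1.4), the contribution of the first bracket is therefore exactly $Eu_n$. Thus
$$
Eu_n=c_12^{-n}\sin((n+1)\theta+\eta_1),\qquad
(-1)^nD_n-Eu_n=c_28^{-n}\sin((n+1)\theta+\eta_2).
$$
Here $c_1,c_2$ are nonzero and independent of $n$, and
$$
\eta_1=\arg(1-a^2)+\arg(1+\varepsilon b^2),\qquad \eta_2=\arg(1-b^2).
$$
Since $|b^2|=\frac14$ and $\operatorname{Im}b^2<0$, we have $0<\eta_2-\eta_1<\pi$.

Every interval of $\theta$ contains a zero of $u_n$ for all large $n$. At such a zero, $u_{n-1}\ne0$ and $D_n\ne0$. Hence, for each positive integer $l$, the set
$$
\bigcup_{n\ge l}\big\{\theta:\ l\,|u_nD_{n-1}|<|u_{n-1}D_n|\big\}
$$
is open and dense. For large $n$, the functions $u_n$ and $D_n$ are real analytic in $\theta$ and not identically zero, so they have countably many zeros. Baire's theorem now gives statement 1.

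For $\varepsilon=1$ and $\theta=\pi/4$ we have $\eta_1=-2\arctan\frac14\in(-\frac\pi4,0)$. So $|u_n|\ge c2^{-n}$ and $D_n=(-1)^nEu_n(1+4^{-n}\pi_n)$, where $\pi_n$ is periodic and not identically zero. The relative error in (1.5) is
$$
4^{-n}(\pi_n-4\pi_{n-1})+O(16^{-n}).
$$
The periodic sequence $\pi_n-4\pi_{n-1}$ cannot vanish identically, which proves statement 2. ∎

### 4.3 The constant for an explicit pair

Let $0<a<b<a_1<b_1<1$ and $\varepsilon=1$, and take
$$
\phi=\Big(\frac{z-b}{z-a}\Big)^{\alpha},\qquad d_+=\Big(\frac{1-a_1z}{1-b_1z}\Big)^{\alpha_1}.
$$
For this pair, [10, Section 4.2] gives $D_n$ up to an undetermined constant.

Here $G=1$ and $\phi_+=1$. From $g+\tilde g=\sigma$ we get $\phi_-d_+g=\phi/\tilde d_+-\phi d_+\tilde g$. The first term has no positive modes, and $\phi\tilde g$ is analytic in $|z|>b_1$. Darboux's method at $z=1/b_1$, together with (1.4), gives
$$
D_n=(-b_1)^nn^{\alpha_1-1}\big(C+O(1/n)\big),
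$$
$$
C=-\frac{2g(b_1)}{\Gamma(\alpha_1)}\Big(\frac{1-bb_1}{1-ab_1}\Big)^{\alpha}\Big(1-\frac{a_1}{b_1}\Big)^{\alpha_1}\Big(\frac{1-a_1^2}{1-b_1^2}\Big)^{\alpha_1/2}\Big(\frac{(1-a_1^2)(1-b_1^2)}{(1-a_1b_1)^2}\Big)^{\alpha_1^2/2}.
$$
The number $2g(b_1)$ is the Poisson integral of $\sigma$ at $b_1$, which is positive when $\alpha_1$ is real. So $C\ne0$ for all real $\alpha_1\notin\{0,-1,-2,\dots\}$.

## 5 Analysis of generic analytic pairs

There are countably many offsets, so we fix $(r,s)$. For $x\in\mathcal X$ put
$$
\Theta_n(x)=G^{-n}r_0^{-Nn}D_n.
$$
This function is entire on every complex line in $\mathcal X$. We bound it from above on bounded sets and from below at one point. Cartan's lemma then extends the lower bound to most points.

Transposition acts on $\mathcal X$ as a bounded linear involution and preserves $N$. So in the next two lemmas we may assume $r\ge0$.

### 5.1 Two deterministic bounds

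**Lemma 5.1.** *On each bounded subset of $\mathcal X$, $|\Theta_n|\le Cn^{|r|}$ for all large $n$.*

*Proof.* On such a set, $\phi_+^{\pm1}$, $\phi_-^{\pm1}$ and $w/G$ are uniformly bounded in the annulus. So their Fourier coefficients are $O(r_0^{|k|})$. It follows that the entries of
$$
T(\phi_+^{-1})AT(\phi_-^{-1})-T(z^{-r})
$$
are $O((1+j)(1+k)r_0^{j+k})$. The last $r$ rows of the $n\times n$ section of $T(z^{-r})$ vanish. Bounding a determinant by the product of the $\ell^1$ norms of its rows gives $|G^{-n}D_n|\le C(nr_0^n)^r$. This settles the case $N=r$.

The remaining case is that of matching pairs with $\kappa>r$. Use the third bordering of Section 3.2. The operator $\mathcal C$ depends continuously on $(\ell,\lambda)\in\mathcal W^2$ in the norm $\|\cdot\|$, and it is invertible whenever $\lambda$ is odd. Bounded subsets of $\mathcal X$ are relatively compact in $\mathcal W^2$. Hence $E$ and $\|K\|$ are uniformly bounded.

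The functions $u^{(k)}$ and $v^{(j)}$ in (3.3) are uniformly bounded in the annulus, so $\|\mathcal U_n\|$ and $\|\mathcal V_n\|$ are $O(r_0^n)$. Since $Z=0$, we can extract a factor $r_0^n$ from each of the first $\kappa$ columns and the first $\kappa-r$ rows in (2.1). The remaining determinant is bounded, by the inequality $|\det(I+X)|\le e^{\|X\|_1}$. ∎

**Lemma 5.2.** *There is a bounded sequence $x_n\in\mathcal X$, with $G=1$, such that $|\Theta_n(x_n)|\ge2^{-N}$ for all large $n$.*

*Proof.* Let $\gamma=r_0^n/2$ and $\phi=(1-\gamma z^n)(1-\gamma z^{-n})$. For unrelated symbols take $w=0$. For matching symbols take
$$
d=\varepsilon\frac{1-\gamma z^{-n}}{1-\gamma z^n},\qquad w=\varepsilon(1-\gamma z^{-n})^2.
$$
Since $|\gamma z^{\pm n}|\le\frac12$ in the annulus, these pairs form a bounded sequence in $\mathcal X$.

For large $n$, the last $r$ rows in (1.1) form the matrix $(-\gamma I_r,0)$. Therefore
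$$
D_n=\pm\gamma^r\det\big((1+\gamma^2)I+J\big),
$$
where $J=0$ for unrelated symbols and $J=(\varepsilon\delta_{j+k,m})_{r\le j,k<n}$ for matching symbols. In the latter case $J$ is real symmetric with eigenvalues in $\{0,1,-1\}$. Its eigenspace for $-1$ has the basis $g^{(k)}$, $r\le k<\kappa$. In both cases $|D_n|\ge\gamma^N$. ∎

### 5.2 The almost sure lower bound

We use the following form of Cartan's lemma [13, Chapter I, Theorem 11]. Let $\psi$ be entire, with $\psi(0)\ne0$ and $|\psi|\le M_0$ on $|t|\le2e$, and let $0<\eta<1$. Then
$$
\log\Big|\frac{\psi(t)}{\psi(0)}\Big|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\log\frac{M_0}{|\psi(0)|} \tag{5.1}
$$
for all $t\in[0,1]$ outside a set of length at most $8\eta$. The passage from segments to a convex body in Step 3 is the device of Brudnyi and Ganzburg [7].

*Proof of Theorem 1.4.* Let $L$ be a positive integer, to be chosen below. Split $y=y'+y''$, where $y'$ contains the modes $|k|<2Ln$. We condition on $y''$, and all constants will be independent of it. The vector $y'$ is uniform in a polydisc $Q$ of real dimension $\nu=O(n)$. Put
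$$
f(y')=\Theta_n(x+y'+y'').
$$

*Step 1: a point where $f$ is not small.* Let $\Pi$ be the de la Vallée Poussin operator which keeps the modes $|k|\le Ln$ and annihilates the modes $|k|\ge2Ln$. It acts on $\mathcal X$ with norm at most $3$. Put $y^0=\Pi(x_n-x)$. The difference
$$
(x+y^0+y'')-x_n=(I-\Pi)(x-x_n)+y''
$$
is bounded in $\mathcal X$ independently of $n$ and $L$, and it has only modes $|k|>Ln$. So it is $O(r_0^{Ln})$ on $\mathbb T$, and both points have $G=1$.

The two corresponding matrices in (1.1) have operator norms at most some $C_0$ independent of $n$ and $L$. They differ by $O(r_0^{Ln})$ in norm, so their determinants differ by $O(nC_0^nr_0^{Ln})$. Choose $L$ with $C_0r_0^L<r_0^N$. Lemma 5.2 then gives $|f(y^0)|\ge2^{-N-1}$ for large $n$.

*Step 2: a point inside $Q$.* The coefficients of $y^0$ are $O(r_0^{|k|})$. Hence $(1-t)y^0$ lies in the interior of $Q$ for $1-cn^{-2}\le t\le1$, with some $c>0$. Apply (5.1) to $\psi(t)=f((1-t)y^0)$, with $\eta=n^{-3}$ and with $M_0=Cn^{|r|}$ from Lemma 5.1. For large $n$ the exceptional set does not cover that interval. We obtain an interior point $y^1$ of $Q$ with
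$$
\log|f(y^1)|\ge-C\log^2n.
$$

*Step 3: most points of $Q$.* For each $y^2\in\partial Q$, apply (5.1) to $\psi(t)=f(y^1+t(y^2-y^1))$, again with $\eta=n^{-3}$. All points involved lie in a fixed bounded subset of $\mathcal X$. Therefore $\log|\psi(t)|\ge-C\log^3n$ outside a subset of $[0,1]$ of length at most $8n^{-3}$.

For a uniform point of $Q$, the parameter $t$ is independent of $y^2$ and has density $\nu t^{\nu-1}\le\nu$. It follows that
$$
\mathbb P\big(|\Theta_n(x+y)|<e^{-C\log^3n}\big)\le8\nu n^{-3}=O(n^{-2}).
$$
The Borel–Cantelli lemma and Lemma 5.1 now prove (1.8).

*Step 4: the relative error.* We have $p+q\ge N$. For unrelated symbols this holds because the index has modulus $N$, and for matching symbols it is (3.4). By (2.4), the error term in (1.6) contributes $O(|G|^n\rho^{(N+2)n})$ to $D_n$, for every $\rho\in(r_0,1)$. By (1.8), its ratio to $D_n$ is
$$
O\big(\rho^{2n}(\rho/r_0)^{Nn}e^{C\log^3n}\big).
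$$
Since $\rho>r_0$ is arbitrary, this proves the first formula in (1.9). The second follows by taking ratios. ∎

## 6 Remaining open questions

### 6.1 The constant for unrelated symbols

In Theorem 1.2 the constant is a Fredholm determinant, and the kernel vectors solve linear equations that do not involve $n$. We have evaluated them in closed form only for matching pairs. It would be useful to find other classes of pairs for which this is possible.

### 6.2 Exceptional pairs

When $p+q\ge2$, the volume $\tau_n$ may be much larger than $|\Delta_n|$. Formula (1.6) may then give only an upper bound for $D_n$, although the identity (2.1) remains valid. Theorem 1.4 shows that this is exceptional among analytic pairs. Proposition 4.1 shows that, already for $r=s=1$, exceptional pairs can be residual in a one-parameter family. We do not have a description of the exceptional set in terms of the symbols.
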